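\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{DefY}{Definition of the carpet}
\newtheorem*{DefT}{Definition of the telescope}
\newtheorem*{DefS}{Definition of the sector}
\newtheorem*{DefG}{Definition of the group}
\newtheorem{Rem}{Remark}
\newtheorem*{Ex}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{A thick convergence group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finitely generated group which is thick of order one and acts as a non-elementary convergence group. This answers a question of Levcovitz. The group is covered by undistorted copies of an unbounded Sierpi\'nski carpet, whose limit sets form a null and cross connected collection in the sense of Swenson \cite{SWE}.
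\end{abstract}

\maketitle

Is there a thick group which admits a non-trivial convergence action? The question was posed by Levcovitz \cite[Question 2]{LEV}, who credits it to Gerasimov and to a referee. Behrstock, Dru\c tu and Mosher \cite{BDM} introduced thickness as an obstruction to relative hyperbolicity, that is, to geometrically finite convergence actions. Levcovitz proved that thick groups have trivial Floyd boundary, which also rules out the convergence actions found by Karlsson \cite{KAR}. We show that the answer is nevertheless yes, already for thickness of order one, the least order possible.

Our construction has a parallel in Swenson \cite{SWE}, who obtains the convergence property from an invariant collection of closed sets which is chained together by crossings and is \emph{null}, meaning that only finitely many of its members are large. A thick group is a union of wide pieces chained together by unbounded intersections, so the limit sets of the pieces are chained together too. In a Floyd compactification each of these limit sets is a point, and everything collapses. But a chained collection can be null without consisting of points. We therefore replace the point at infinity of each piece by its arc of directions, as Swenson replaces points by circles of directions in his closing example. We then arrange that only finitely many of the arcs are visible from any one place. Since no space is given to us in advance, we do not apply his theorem. Instead we span each arc by a hyperbolic sector, and assemble the sectors into a locally finite complex.

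Two ideas are borrowed. The use of long coded words to force negative curvature goes back to Rips \cite{RIP}. Relators at many scales were used to slow down divergence by Olshanskii, Osin and Sapir \cite{OOS} and by Gruber and Sisto \cite{GS}.

\begin{Def}
A group acting by homeomorphisms on a compact metrizable space is a \emph{convergence group} if it acts properly on the space of distinct triples. The action is \emph{non-elementary} if its limit set has more than two points. In that case the limit set is perfect, the action on it is minimal, and there is no global fixed point \cite{TUK}.
\end{Def}

\begin{Rem}\label{R:hyp}
Suppose that a simply connected $2$--complex has cells of bounded perimeter and satisfies a linear isoperimetric inequality. Then its $1$--skeleton is Gromov hyperbolic \cite[III.H.2.9]{BH}. A group acting properly by isometries on a proper geodesic hyperbolic space acts as a convergence group on the boundary \cite{TUK}. Neither statement requires cocompactness.
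\end{Rem}

\begin{Def}
A metric space is \emph{wide} if none of its asymptotic cones has a cut point, and every point is uniformly close to a bi-infinite quasi-geodesic with uniform constants. Suppose that a finitely generated group $G$ is covered by a family of uniformly wide subsets, and that any two members are joined by a finite chain of members in which consecutive terms have unbounded intersection. Then $G$ is \emph{thick of order at most one} \cite{BDM}. The order is exactly one if in addition every asymptotic cone of $G$ has a cut point.
\end{Def}

The definition in \cite{BDM} allows one to pass to bounded neighborhoods, which we will not need. Uniformity will be automatic, because our family has finitely many isometry types.

\begin{Def}
Following \cite{SWE}, a collection of closed subsets of a compact metric space is \emph{null} if for each $\epsilon>0$ only finitely many members have diameter greater than $\epsilon$. We call it \emph{cross connected} if any two members are joined by a finite chain of members in which consecutive terms intersect. (Intersection is one of the forms of crossing allowed in \cite{SWE}.)
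\end{Def}

We begin with the model for the wide pieces. Throughout, $L=20000$, the vectors $e_1,e_2$ are the standard basis of $\Z^2$, and $|\cdot|$ is the sup norm.

\begin{DefY}
For $n\ge1$, an \emph{$n$--square} is a closed square of the grid $L^n\Z^2$ lying in the quadrant $[0,\infty)^2$. Its \emph{parent} is the $(n+1)$--square containing it. A square is \emph{solid} if it and each of its ancestors meets the boundary of its own parent. Thus $[0,L^n]^2$ is solid, and the solid children of a solid square form its two outer rows and two outer columns.

For $k\ge0$, let $Y_k$ be the union of the boundaries of the solid $(k+1)$--squares, regarded as a graph with vertex set $Y_k\cap L^k\Z^2$. A side of a solid $(k+1)$--square is a \emph{$k$--side}. It is a path of $L$ edges of $Y_k$, which we orient by increasing coordinate. Put $Y=Y_0$. Each $Y_k$ contains the rays
$$V=\{(0,y): y\ge0\}\qquad\text{and}\qquad H=\{(x,0):x>0\}.$$
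\end{DefY}

\begin{Lem}\label{L:wide}
Any two vertices $p,q$ of $Y$ are joined in $Y$ by a path of length at most $4L|p-q|$, and $Y$ is wide.
\end{Lem}

\begin{proof}
Call a path \emph{monotone} if both coordinates are monotone along it. If $Q$ is solid, then every $p\in Y\cap Q$ is joined to any given corner of $Q$ by a monotone path in $Y\cap Q$. This is clear for $1$--squares. In general $p$ lies in a solid child of $Q$. Go by induction to the corresponding corner of the child, then along the outer row or column containing the child, and then along $\partial Q$.

If $L^{n-1}\le|p-q|<L^n$, then solid $n$--squares containing $p$ and $q$ have a common corner. This gives the first assertion. Next let $p\in Y\cap[0,L^n]^2$. Come down $V$ to $(0,L^n)$, follow monotone paths to $p$ and on to $(L^n,0)$, and leave along $H$. The whole path is monotone, so it is a bi-infinite geodesic of $Y$ through $p$.

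We claim that if two solid $n$--squares meet only in a corner $c$, then a third $n$--square at $c$ is solid. Let $m\ge n$ be maximal with $c\in L^m\Z^2$, and let $Q$ be the $m$--square containing one of the two squares. The point $c$ is not a corner of the parent of $Q$. Hence $Q$ has a neighbor at $c$ which shares a side with $Q$ and lies in an outer row or column of the same parent. This neighbor is solid, and so are its descendants at $c$. The claim follows.

Now take three distinct points of an asymptotic cone of $Y$. For almost every index, their representatives $x,y,z\in Y$ have mutual distances comparable to the scaling factor. Choose $n$ with
$$10L^n\le\min(|x-z|,|y-z|)<10L^{n+1},$$
and let $m\ge n$ be minimal with $|x-y|<L^m$. Then $m-n$ is bounded independently of the index. Solid $m$--squares containing $x$ and $y$ meet, so by the claim they belong to a chain of at most three solid $m$--squares in which consecutive terms share a side. By induction, the solid $n$--squares inside a solid square are connected through common sides, and they include all those along its boundary. So there is a chain of at most $3L^{2(m-n)}$ solid $n$--squares from $x$ to $y$, with consecutive terms sharing a side.

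The union $U$ of the boundaries of these squares is a $2$--connected subgraph of the grid of mesh $L^n$. Let $v$ be a vertex of this grid nearest to $z$. The ball of radius $L^n/4$ about $z$ meets the grid only in the open star of $v$. Join $x$ and $y$ to corners of their $n$--squares, and join these corners in $U-\{v\}$. The resulting path has length $O(L^n)$ and misses the ball. In the cone we obtain a path between the first two points which avoids the third.
\end{proof}

\begin{DefT}
For each corner $p$ of a solid $(k+1)$--square, choose a vertex $\hat p$ of $Y_{k+1}$ nearest to $p$ in the Euclidean metric. Then
$$\hat p-p\in E_k:=\{0,\pm L^{k+1}e_1,\pm L^{k+1}e_2\}.$$
If a $k$--side runs from $p$ to $q$, then $\hat p$ and $\hat q$ lie on the boundary of one solid $(k+2)$--square. The shortest path between them in $Y_{k+1}$ has at most three edges.

Start with the disjoint union of the graphs $Y_k$, and write $(k,p)$ for the vertex $p$ of $Y_k$. We call $k$ its \emph{level}. For each corner $p$ as above, add a \emph{vertical edge} from $(k,p)$ to $(k+1,\hat p)$. The \emph{stem} of a $k$--side from $p$ to $q$ is the path which goes up the vertical edge at $p$, along the shortest path from $\hat p$ to $\hat q$, and down the vertical edge at $q$. It has at most five edges. Attach a $2$--cell between each side and its stem, and call the resulting complex $T$.

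A vertex $(k,p)$ is \emph{inner} if $|p|\le L^{2k+2}$. An edge, side or cell is \emph{inner} if all its vertices are, and anything which is not inner is \emph{outer}. The inner subcomplex is connected. The cell of an inner side is inner, and all $L$ edges of an outer side are outer.
\end{DefT}

\begin{Lem}\label{L:sc}
The complex $T$ is simply connected.
\end{Lem}

\begin{proof}
It is the mapping telescope of maps $Y_0\to Y_1\to\cdots$, so every loop is homotopic into some $Y_k$. A cyclically reduced loop of $n$ edges in $Y_k$ consists of $n/L$ sides. It is therefore homotopic to a loop of at most $3n/L$ edges in $Y_{k+1}$. Repeating this, we reach a constant loop.
\end{proof}

The inner part of $T$ will be mapped into a sector which spans the arc of directions of the quadrant.

\begin{DefS}
Let $\Sigma$ be the planar complex with vertices $[k,i]$, where $k\ge0$ and $0\le i\le5^k$. The vertices $[k,i]$ with a given $k$ form \emph{row $k$}. There are edges from $[k,i]$ to $[k,i+1]$ and from $[k,i]$ to $[k+1,5i]$. For $i<5^k$ there is an eight-sided cell between the edge from $[k,i]$ to $[k,i+1]$ and the five corresponding edges of row $k+1$. Clearly $\Sigma$ is simply connected. Its \emph{root} is the edge from $[0,0]$ to $[0,1]$. Its \emph{left ray} has vertices $[k,0]$, and its \emph{right ray} has vertices $[k,5^k]$.

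The \emph{direction} of $p=(p_1,p_2)\neq0$ is $\theta(p)=p_1/(p_1+p_2)$, and we set $\theta(0)=0$. For an inner vertex of $T$ put
$$\Theta(k,p)=\big[k,\lfloor5^k\theta(p)\rfloor\big].$$
Extend $\Theta$ by sending each inner edge to a shortest edge path in $\Sigma$. The vertex $\Theta(k,p)$ lies on the left ray if $p\in V$. It lies on the right ray if and only if $p\in H$.
\end{DefS}

\begin{Lem}\label{L:slow}
If an inner edge lies on an outer cell of $T$, then its image under $\Theta$ has length at most $6$.
\end{Lem}

\begin{proof}
Let the cell belong to a $k$--side. This side contains a point of norm greater than $L^{2k+2}$, and all vertices of the cell are within $5L^{k+1}$ of that point. The ends of our edge differ in at most one coordinate, and by at most $L^{k+1}$. The partial derivatives of $\theta$ are bounded by $1/(p_1+p_2)$. So the directions of the two ends differ by at most $2L^{-k-1}\le5^{-k-1}$.

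If the edge lies in $Y_{k+1}$, its image therefore has length at most $1$. Otherwise it is vertical, from $(k,p)$ to $(k+1,\hat p)$. Then $\lfloor5^{k+1}\theta(\hat p)\rfloor$ and $5\lfloor5^k\theta(p)\rfloor$ differ by at most $5$, and the image has length at most $6$.
\end{proof}

We now build a locally finite complex $K$ which receives several maps from $T$. Each oriented edge of $K$ will have a \emph{weight} $\chi\in\Z^2$, which changes sign with the orientation. The weights record displacement in the plane, and will keep the carpets undistorted.

\begin{DefG}
Fix a finite set $B\subset\Z^2$ with $e_2-B=B$ which contains $0$, $e_1$, and $-p$ for every integer point $p\in[0,L^2]^2$. Let $N$ be a large integer, to be chosen below, and put $N_k=NL^{2k}$.

\emph{The graph.} Take vertices $v_0,v_1,\dots$ and the following edges.
\begin{enumerate}
\item At $v_k$ there is a loop $(i,w,c)$ of weight $w$ whenever $1\le i\le L$, $1\le c\le N_k$ and $w\in\{L^ke_1\}\cup(L^ke_2-B)$. These loops are the \emph{letters of level $k$}.
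\item From $v_k$ to $v_{k+1}$ there is an edge $t_{k,w}$ of weight $w$ for each $w\in E_k+B$.
\item At $v_0$ there are two loops $a,b$ of weight $0$, and a loop $x_{v_0,p}$ of weight $-p$ for each inner vertex $(0,p)$ with $p\ne0$. We let $x_{v_0,0}$ denote the constant path.
\end{enumerate}
Let $S$ be the finite set of all these loops at $v_0$. Put $S^+=S\cup\{1\}$ and $\chi(1)=0$. By the choice of $B$ we have $\chi(S^+)\subset B$.
\begin{enumerate}\setcounter{enumi}{3}
\item For each $s\in S^+$ take a copy $\Sigma_s$ of $\Sigma$. Identify all the left rays with each other, and all the right rays with each other. Identify the root of $\Sigma_s$ with the loop $s$, collapsing it to $v_0$ if $s=1$. The weights on $\Sigma_s$ are the increments of the function on the vertices of $\Sigma$ which equals $\chi(s)$ on the right ray and $0$ elsewhere. This is consistent with the identifications.
\item For each $k\ge1$, each vertex $z$ in row $k$ of the glued sectors, and each inner vertex $(k,p)$, there is an edge $x_{z,p}$ of weight $-p$ from $v_k$ to $z$.
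\end{enumerate}
This completes the $1$--skeleton of $K$. It is locally finite.

\emph{The maps.} For $s\in S^+$, put $\psi_s(k,p)=p+\chi(s)$ if $p\in H$, and $\psi_s(k,p)=p$ otherwise. We define a map $f_s$ from the $1$--skeleton of $T$ to that of $K$. It sends every vertex of level $k$ to $v_k$, and it will satisfy
\begin{equation}\label{E:weight}
\chi(f_s(\gamma))=\psi_s(u')-\psi_s(u)\qquad\text{for each edge $\gamma$ from $u$ to $u'$.}
\end{equation}
An inner edge $\gamma$ from $u=(k,p)$ to $u'=(k',p')$ is sent to
$$x_{\Theta(u),p}\;\Theta(\gamma)\;x_{\Theta(u'),p'}^{-1},$$
where $\Theta$ is read in $\Sigma_s$. An outer vertical edge starting at level $k$ is sent to the edge $t_{k,w}$ whose weight is prescribed by \eqref{E:weight}.

Now let $e$ be an outer $k$--side, and suppose that $f_s$ is already defined on its stem. The increments $w_1,\dots,w_L$ of $\psi_s$ along $e$ lie in $\{L^ke_1\}\cup(L^ke_2-B)$. The \emph{type} of $(e,s)$ consists of $k$, these increments, and the image of the stem under $f_s$.

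The possible types can be counted in advance. Up to orientation, an edge of the stem goes to some $t_{k,w}$, to a letter of level $k+1$, or to the image of one of $O(L^{2k})$ inner edges under one of $|S^+|=O(N)$ maps. So there are $O(N_k^5)$ possible types of level $k$, with a constant independent of $k$ and $N$. Choose $N$ so large that there are at most $N_k^6$ of them for every $k$. Assign distinct \emph{codes} $(c_1,\dots,c_6)\in\{1,\dots,N_k\}^6$ to the possible types of level $k$. Using the code of the type of $(e,s)$, define
\begin{equation}\label{E:code}
f_s(e)=(1,w_1,c_1)(2,w_2,c_2)\cdots(L,w_L,c_L),
\end{equation}
where the subscript of $c$ is read modulo $6$.

This recursion is well founded. Indeed, the definition of $f_s$ on an edge at $(k,p)$ calls only on edges of higher levels $j$ which lie within $O(L^j)$ of $p$, and for large $j$ these are inner.

\emph{The cells.} The cells of the $\Sigma_s$ are the \emph{sector cells} of $K$. For each type which occurs, attach one \emph{coded cell} along the cyclic reduction of the loop $f_s(e)f_s(\text{stem of }e)^{-1}$. This loop depends only on the type. By Lemma \ref{L:slow}, the image of a stem has at most $5\cdot8=40$ edges. Hence the boundary of a coded cell consists of a subword of \eqref{E:code} of length at least $L-40$, called its \emph{core}, and at most $40$ other edges.

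Finally, $G$ is the subgroup of $\pi_1(K,v_0)$ generated by $S$, with the word metric $d$ given by $S$.
\end{DefG}

Let $\wt K$ be the universal cover of $K$. Fix a vertex $o$ over $v_0$, and identify $G$ with the orbit $Go$.

\begin{Lem}\label{L:carpets}
For each $s\in S^+$ there is a quasi-isometric embedding $\sigma_s$ of the vertex set of $Y$ into $(G,d)$ such that
$$\sigma_s(0)=1,\qquad \sigma_s=\sigma_1\text{ on }V,\qquad \sigma_s=s\,\sigma_1\text{ on }H.$$
\end{Lem}

\begin{proof}
The map $f_s$ extends over the outer cells of $T$ because of the coded cells. It sends the boundary of an inner cell, after cancellation, to a conjugate of the image of a loop in $\Sigma$. So it extends over the inner cells as well. By Lemma \ref{L:sc} it lifts to a map $\wt f_s\colon T\to\wt K$ taking the origin of $Y_0$ to $o$. Put $\sigma_s(p)=\wt f_s(0,p)$.

Each edge of $Y_0$ is sent to a word of length at most $3$ in $S$. Thus $\sigma_s$ takes values in $G$, and it is Lipschitz by Lemma \ref{L:wide}. The weights sum to zero around each sector cell, and by \eqref{E:weight} also around each coded cell. They therefore define a homomorphism $\chi\colon G\to\Z^2$. By \eqref{E:weight}, $\chi(\sigma_s(p))=\psi_s(0,p)$, which is a bounded distance from $p$. Since $\chi$ is Lipschitz, $\sigma_s$ is a quasi-isometric embedding.

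Consider the edges of $T$ with both ends over $V$, or both ends over $H$. We claim that on these edges $f_s$ does not depend on $s$. For inner edges this holds because $\Theta$ takes them into a ray common to all the sectors. The increments of $\psi_s$ along our edges do not depend on $s$, which settles the outer vertical edges. The stem of an outer side in $V$ or $H$ lies over the same ray, since $\hat p=p$ on both rays. So the claim follows by the recursion which defines $f_s$.

The only edge of $Y_0$ on the axes which is not covered by the claim runs from $0$ to $e_1$. It is sent to $s\,x_{v_0,e_1}^{-1}$, and the two formulas follow.
\end{proof}

\begin{Lem}\label{L:iso}
A null-homotopic edge loop in $K$ which has $n$ edges other than $a^{\pm1},b^{\pm1}$ bounds a van Kampen diagram with at most $n$ faces.
\end{Lem}

\begin{proof}
Take a diagram of least area. Treating its disk components separately, we may assume that it is a disk. Suppose it has $F_c$ coded faces and $F_\Sigma$ sector faces, and put $F=F_c+F_\Sigma$. The attaching loops are cyclically reduced, so there are no vertices of valence one. Erase the vertices of valence two, and call the resulting interior edges \emph{arcs}. By Euler's formula there are at most $3F$ arcs.

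For a face $\Phi$, let $\iota(\Phi)$ be the number of arcs on $\Phi$, counted with multiplicity. Let $\beta(\Phi)$ be the number of its original edges which lie on the boundary of the disk and are not labelled $a^{\pm1}$ or $b^{\pm1}$. Then
\begin{equation}\label{E:euler}
\sum_\Phi\big(\iota(\Phi)+\beta(\Phi)\big)\le6F+n.
\end{equation}

Let $\Phi$ be coded. We claim that no arc contains $246=6\cdot41$ consecutive edges of its core. Otherwise the face $\Phi'$ on the other side is coded too. At most $40$ edges of $\Phi'$ are outside its core, so some six consecutive edges lie in both cores. These six letters determine the level and the code, and hence the cell. Each of them also records its own position in \eqref{E:code}. No letter occurs twice in a core, so $\Phi'\ne\Phi$. Thus $\Phi$ and $\Phi'$ are mirror images across an edge and can be cancelled, contrary to minimality. This proves the claim.

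The arcs meet the core in at most $\iota(\Phi)+1$ segments, so
$$L-40\le246\,(\iota(\Phi)+1)+\beta(\Phi).$$
In particular $\iota(\Phi)+\beta(\Phi)\ge47$.

Two distinct sector cells have no common path of length two. Indeed, they share at most one edge unless both contain roots. In that case they share only the first edges of the two rays, and these are consecutive only in $\Sigma_1$. Also, no edge occurs twice on a sector cell. By minimality, then, every arc between two sector faces is a single edge.

A sector face has at least seven edges which are not roots. Each of them is counted by $\beta$, or is a whole arc, or lies on a coded face outside its core. The last case occurs at most $40F_c$ times in all. So the left side of \eqref{E:euler} is at least
$$47F_c+(7F_\Sigma-40F_c)=7F,$$
and $F\le n$.
\end{proof}

The cells of $K$ have perimeter at most $L+40$. By Lemma \ref{L:iso} and Remark \ref{R:hyp}, the $1$--skeleton of $\wt K$ is a locally finite hyperbolic graph. Let $X$ be its boundary, with a visual metric. The \emph{limit set} of a subset of this graph is its set of accumulation points in $X$. Let $P_s\subset G$ be the image of $\sigma_s$.

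\begin{Main}
The finitely generated group $G$ has the following properties.
\begin{enumerate}
\item It acts on $X$ as a non-elementary convergence group.
\item It is thick of order one with respect to the sets $gP_s$, where $g\in G$ and $s\in S^+$. Its divergence is at most quadratic.
\item The limit sets of the $gP_s$ form a null, cross connected collection.
\end{enumerate}
\end{Main}

\begin{proof}
(1) The group $G$ acts freely on $\wt K$, so it is a convergence group on $X$ by Remark \ref{R:hyp}. Let $w$ be a reduced word in $a,b$, and let $\gamma$ be a geodesic in $\wt K$ from $o$ to $wo$, of length $n$. By Lemma \ref{L:iso}, the loop $w\gamma^{-1}$ bounds a diagram with at most $n$ faces. By the same lemma no nonempty subword of $w$ is null-homotopic, so no two edges of $w$ are identified in the diagram. Each edge of $w$ therefore lies on $\gamma$ or on a face. A face has at most $40$ edges labelled $a^{\pm1}$ or $b^{\pm1}$, so $w$ has length at most $41n$. Hence $\langle a,b\rangle$ is a free group of rank two whose orbit map is a quasi-isometric embedding. The limit set of $G$ thus contains a Cantor set.

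(2) By Lemmas \ref{L:wide} and \ref{L:carpets} the sets $gP_s$ are wide. They have finitely many isometry types, and they cover $G$ because $g\in gP_1$. Moreover
$$gP_1\cap gP_s\supset g\,\sigma_1(V)\qquad\text{and}\qquad gP_s\cap gsP_1\supset gs\,\sigma_1(H),$$
and both of these sets are unbounded. As $S$ generates $G$, any two members of the family are joined by a chain of the required kind. So $G$ is thick of order at most one. Non-elementary convergence groups are acylindrically hyperbolic \cite{SUN}, and finitely generated acylindrically hyperbolic groups have cut points in all their asymptotic cones \cite{SIS}. So the order is exactly one.

The assertion about divergence is that there is a constant $C$ with the following property. If $g,g',z\in G$, $n=d(g,g')$ and $r=d(z,\{g,g'\})$, then some path of length at most $Cn^2$ joins $g$ to $g'$ outside the ball $D$ of radius $r/C-C$ about $z$. If $r\ge2n$, a geodesic will do, so suppose $r<2n$.

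Let $\alpha$ be the path in $Y$ from $(0,L^m)$ to $(L^m,0)$ along the top and right sides of $[0,L^m]^2$. By Lemma \ref{L:carpets} we can choose $L^m=O(n)$ so that $h\sigma_s(\alpha)$ misses $D$ for every $s$ and every $h$ on a geodesic from $g$ to $g'$. The paths $h\sigma_1(\alpha)$, $h\sigma_s(\alpha)$ and $hs\sigma_1(\alpha)$ meet successively, and each has length $O(n)$. So $g\sigma_1(\alpha)$ and $g'\sigma_1(\alpha)$ lie in a connected union of paths, of total length $O(n^2)$, which misses $D$. The rays $g\sigma_1(V)$ and $g\sigma_1(H)$ together form a uniform quasi-geodesic through $g$. Hence, for large $C$, one of them joins $g$ to $g\sigma_1(\alpha)$ outside $D$. The same holds at $g'$.

(3) Sets with unbounded intersection have a common limit point, so the collection is cross connected by the proof of (2). For nullity, let $\wt\Sigma_s$ be the image of the lift of $\Sigma\to\Sigma_s\subset K$ which takes $[0,0]$ to $o$. Give $v_k$ and the vertices of row $k$ \emph{height} $k$. Height changes by at most one along any edge of $K$.

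Every vertex of $\Sigma$ is joined to $[0,0]$ by a path which takes at most four steps in a row before dropping to the previous row. By considering height, these paths lift to uniform quasi-geodesics. Thus $\wt\Sigma_s$ is quasi-convex. If the limit set of $g\wt\Sigma_s$ has diameter greater than $\epsilon$, then $g\wt\Sigma_s$ meets a ball about $o$ of some radius $R=R(\epsilon)$. It does so in a vertex of height at most $R$. Both the ball and the part of $\Sigma$ of height at most $R$ are finite, and the action is free. So there are only finitely many such $g$.

It remains to show that the limit set of $P_s$ lies in that of $\wt\Sigma_s$. Let $p$ be a vertex of $Y$ with $|p|$ large. Starting at $(0,p)$ in $T$, move along a side to a corner, go up the vertical edge, and repeat. Stop at the first inner vertex, say of level $k$. The moves made from level $j$ displace us by at most $2L^{j+1}$. The vertices visited at level $k-1$ are outer, so $L^k=O(|p|^{1/2})$. The path therefore has length $O(\log|p|)$, and $|\psi_s|\ge|p|/2$ along it. Its image under $\wt f_s$ has the same length, and ends at a vertex adjacent to $\wt\Sigma_s$.

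An edge of $K$ whose ends have height at most $j$ has weight $O(L^{2j})$. So a path of length $n$ starting at $o$ has total weight $O(L^{2n})$. By \eqref{E:weight}, our image path stays at distance at least $c\log|p|$ from $o$, for a fixed $c>0$. A geodesic with the same ends stays within $O(\log\log|p|)$ of that path \cite[III.H.1.6]{BH}. Its distance from $o$ thus tends to infinity with $|p|$. Hence every limit point of $P_s$ is a limit point of $\wt\Sigma_s$.
\end{proof}

\begin{Rem}
By \cite{LEV} the Floyd boundary of $G$ is trivial, although $G$ is a non-elementary convergence group. We do not claim that $G$ is finitely presented, or that our family of wide sets satisfies the additional tightness conditions of Behrstock and Dru\c tu \cite{BD}.
\end{Rem}

We end by showing that the construction fails if the directions are forgotten.

\begin{Ex}
Replace $5$ by $1$ in the definitions of $\Sigma$ and $\Theta$. Then $\Sigma$ is a strip, with a single point at infinity in place of an arc. Lemmas \ref{L:wide}--\ref{L:carpets} remain true, so the resulting group $G$ is still thick of order at most one.

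Let $l_k$ and $r_k$ be the vertices of height $k$ on the left and right rays of $\wt\Sigma_1$. Then $(l_k)$ is a geodesic ray in $\wt K$. For $s\in S$, the vertex $sr_k$ is adjacent to $l_k$ in $\wt\Sigma_s$, and to $sl_k$ in $s\wt\Sigma_1$. So every generator moves every vertex of this ray a distance at most two. If $\wt K$ were hyperbolic, $G$ would fix the endpoint of the ray. Thus part (1) of the Main Theorem is lost, and with it Lemma \ref{L:iso}.
\end{Ex}

\end{document}
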